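# A short proof that depth-zero character values are motivic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon's theorem concerns certain depth-zero supercuspidal characters of $\mathrm{Sp}(2n)$ and $\mathrm{SO}(2n+1)$. It says that their integrals over definable compact sets of regular topologically unipotent elements are traces of Frobenius on a virtual Chow motive. We give a short proof. Starting from Springer's formula for finite groups, three elementary matrix lemmas show that such an integral is an explicit multiple of $q\operatorname{vol}(W_1)-\operatorname{vol}(W_0)$, where $W_0$ and $W_1$ are explicit bounded definable sets.

## 1. Introduction

### 1.1. The theorem

Let $\mathbf G$ be $\mathrm{Sp}(2n)$ or $\mathrm{SO}(2n+1)$, realised in $\mathrm{GL}_r$ ($r=2n$ or $2n+1$) by the usual antidiagonal form $J$. Its Lie algebra $\mathfrak g$ has dimension $N=2n^2+n$.

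Let $E$ be a nonarchimedean local field with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $k=\mathbb F_q$. We assume that $p=\operatorname{char}k$ is large in terms of $n$. A bar denotes reduction modulo $\varpi$. Put
$$G=\mathbf G(E),\qquad K=\mathbf G(\mathcal O),\qquad \Lambda=\mathfrak g(\mathcal O).$$
We give $G$ and $\mathfrak g(E)$ the Serre–Oesterlé measures, so fibres of reduction in $K$ and $\Lambda$ have volume $q^{-N}$. The Iwahori subgroup $I$ then has volume $(q-1)^nq^{-n^2-n}$.

A matrix $A$ is *topologically unipotent* if $A^{p^j}\to1$, or equivalently if all its eigenvalues are congruent to $1$. Let $K^{rtu}$ be the set of regular semisimple, topologically unipotent elements of $K$.

A partition $w=(w_1,\dots,w_l)$ of $n$ determines an elliptic maximal torus $T_w$ of $\mathbf G_k$. The group $T_w(k)$ is the product of the subgroups of order $q^{w_i}+1$ in $\mathbb F_{q^{2w_i}}^\times$, acting on
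$$k^r\cong\bigoplus_i\mathbb F_{q^{2w_i}}\oplus k^{r-2n}.$$
Let $\chi$ be a character of $T_w(k)$ in general position, and let $\rho$ be the character of the irreducible Deligne–Lusztig representation $(-1)^nR_{T_w,\chi}$. Inflating this representation to $K$ and inducing compactly to $G$ gives an admissible representation $\pi$ [MP]. Let $\theta=\theta_{w,E}$ be the locally constant function on the regular set that represents its distribution character $\Theta$. For compact $\Gamma\subset K^{rtu}$, write $\Theta(\Gamma)=\int_\Gamma\theta$.

As in [G], the field $E$ varies in a family $\mathcal K$ to which [DL1, Theorem 8.3.1 or 8.3.2] applies:

* the nonarchimedean completions of a number field $F$ with ring of integers $R$; or
* (the function field case) the fields $\mathbb F_x((t))$, where $x$ runs over the closed points of $\operatorname{Spec}R$, and $R$ is a finitely generated normal domain whose fraction field $F$ has characteristic $0$.

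"Almost all" means outside a proper closed subset of $\operatorname{Spec}R$. Formulas are in the Denef–Pas language with constants from $F$. Let $\widehat{\mathcal M}=\hat K_0^{mot}(\mathrm{Var}_F)_{\mathbb Q}$ be the completed ring of virtual Chow motives, and let $\mathbb L$ be the Lefschetz motive.

**Theorem A** (Gordon [G, Theorem 2]). *Let $\alpha$ be a formula that defines a compact set $\Gamma_E\subset K^{rtu}$ for almost all $E\in\mathcal K$. There is $M_{\alpha,w}\in\widehat{\mathcal M}$ such that, for almost all $E\in\mathcal K$ and every $\chi$ in general position,*
$$\operatorname{vol}(I)\,\Theta(\Gamma_E)=\operatorname{TrFrob}_E(M_{\alpha,w}).$$

### 1.2. Previous work

Gordon's proof is the only one I know in this generality; see also the survey [CGH2]. It expands $\theta$ over Iwahori double cosets and sorts the terms by unipotent conjugacy class. It uses:

* a finiteness theorem for that expansion;
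* the Iwahori–Matsumoto count of cosets;
* the classification of rational unipotent classes, with a proof that each class is definable;
* Srinivasan's theorem that Green functions are polynomials in $q$;
* a uniformity theorem of Hales [H];
* the Denef–Loeser comparison theorem.

Cunningham and Gordon [CG] later computed the motives for $\mathrm{SL}(2)$.

There is also a route through orbital integrals. Kazhdan–Varshavsky [KV1, KV2] and DeBacker–Reeder [DR] combine Springer's formula with Harish-Chandra's integral formula to write $\theta$ as a Fourier transform on the Lie algebra. Fourier transforms of orbital integrals are motivic exponential functions [CGH1], and a positive-depth analogue of Theorem A is proved along these lines in [CCGS]. This route needs the analytic theory of orbital integrals and the Cluckers–Loeser theory of motivic integration with exponentials.

### 1.3. What is new

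What is new is a short proof of Theorem A by way of the following explicit formula.

A polynomial over $k$ has *type $w$* if it equals $t^{r-2n}f_1\cdots f_l$, where the $f_i$ are distinct, monic, irreducible and even, and $\deg f_i=2w_i$. Let $\nu(q)$ be the number of such polynomials. Put
$$U=\{Y\in\Lambda:\det(t-\bar Y)\text{ has type }w\},\qquad \Omega=\bigcup_{x\in G}xUx^{-1}.$$
Write $\|A\|=\max|A_{ij}|$, where $|\varpi|=q^{-1}$. Let $\Delta(\gamma)$ be the discriminant of the characteristic polynomial of $\gamma$.

**Theorem B.** *Let $\gamma\in K^{rtu}$. Then $\Delta(\gamma)\ne0$, and for every integer $m\ge3\operatorname{ord}\Delta(\gamma)$,*
$$\operatorname{vol}(I)\,\theta(\gamma)=\frac{(q-1)^{n-1}}{\nu(q)}\bigl(q\,v_1(\gamma)-v_0(\gamma)\bigr),$$
*where*
$$v_j(\gamma)=\operatorname{vol}\{Y\in\Omega:\ \|Y\|\le q^m,\ \operatorname{ord}\operatorname{tr}(\gamma Y)\ge j\}.$$

These two sets are visibly definable, so Theorem A follows quickly. The proof needs no classification of unipotent classes, no polynomiality of Green functions, no affine Weyl group, no orbital integrals and no motivic exponential functions. It also quotes no convergence theorem for the character: the cutoff $m$ is proved directly.

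The one result on finite groups that replaces the classification and Srinivasan's theorem is Springer's formula. That formula concerns a single finite group and says nothing about $p$-adic groups or dependence on $q$.

The proof also avoids a gap in the arXiv version of [G]. Lemma 5(1) there asserts that, for each conjugacy class separately, only finitely many double cosets contribute. But a regular diagonal $\gamma\equiv1\pmod\varpi$ commutes with all diagonal matrices, so every double coset contributes to the trivial class. The expansion is finite only after cancellation between classes. Lemma 3 below supplies this cancellation.

Several ideas are borrowed. Lemma 1 is a matrix version of a computation in [KV1]. The set $\Omega$ resembles the thickened orbits of [CH, CCGS], and Lemma 2 is a familiar consequence of ellipticity. Lemma 3 is a quantitative form of the averaging argument of Howe and Harish-Chandra (see [HC]). The uniform bound in §4 is the one-variable case of Hales's theorem. All of these steps are proved here.

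## 2. The three results we quote

**(S) Springer's formula** (Kazhdan [K]; in this form [KV2, Theorem A.1]). Let $Y_0\in\operatorname{Lie}T_w(k)$ have centralizer $T_w$, and let $\bar\psi$ be a nontrivial additive character of $k$. For every unipotent $u\in\mathbf G(k)$,
$$\rho(u)=q^{-n^2}\sum_{Y\in\operatorname{Ad}(\mathbf G(k))Y_0}\bar\psi\Bigl(\operatorname{tr}\bigl(\tfrac12(u-u^{-1})Y\bigr)\Bigr).$$
The theorem in [KV2] allows any *quasi-logarithm*, meaning an equivariant morphism $\mathbf G\to\mathfrak g$ that sends $1$ to $0$ and has identity differential there. The map $u\mapsto\frac12(u-u^{-1})$ is one.

**(Q) Quantifier elimination** (Pas [P]). Every formula is equivalent, for almost all $E$, to a fixed formula without valued-field quantifiers.

In particular, a formula whose only free variable is an integer $j$ is equivalent, for almost all $E$, to a fixed Boolean combination of sentences about $k$ and formulas about $j$ in the ordered group $\mathbb Z$. This is because no symbol links these two sorts, and a nonzero constant from $F$ has order $0$ for almost all $E$.

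**(V) Volumes are motivic** (Denef–Loeser [DL1, §8], with the ring of values of [DL2]). Let $\mathcal M\subset\widehat{\mathcal M}$ be the $\mathbb Q$-subalgebra generated by the classes of varieties, $\mathbb L^{-1}$, and the elements $(\mathbb L^i-1)^{-1}$ for $i\ge1$. The trace of Frobenius is a ring homomorphism from $\mathcal M$ to functions of $E$, taken up to equality for almost all $E$. It sends $\mathbb L$ to $q$.

Let $\mathcal X$ be a smooth affine variety over $F$, and let a formula define subsets $W_E\subset\mathcal X(\mathcal O)$. Then there is $\mu(W)\in\mathcal M$ with
$$\operatorname{TrFrob}_E\,\mu(W)=\operatorname{vol}(W_E)\quad\text{for almost all }E.$$

## 3. Proof of Theorem B

Fix $E$ and an additive character $\psi$ of $E$ that is trivial on $\varpi\mathcal O$ but not on $\mathcal O$. We begin with two standard observations.

**The trace form.** Put $A^*=J^{-1}\,{}^t\!AJ$. Then $g^*=g^{-1}$ for $g\in G$, and $\mathfrak g=\{Y:Y^*=-Y\}$. For every matrix $A$ and every $Y\in\mathfrak g(E)$,
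$$\operatorname{tr}(AY)=\operatorname{tr}\bigl(\tfrac12(A-A^*)Y\bigr).\tag{1}$$
Letting $A$ run over the integral matrices gives
$$\operatorname{tr}(\Lambda Y)=\{a\in E:|a|\le\|Y\|\}.\tag{2}$$

**The set $\bar U$.** We have $\operatorname{Lie}T_w(k)=\{(y_i):y_i^{q^{w_i}}=-y_i\}$. A root $y$ of an even irreducible polynomial of degree $2d$ satisfies $y^{q^d}=-y$. So every polynomial of type $w$ is the characteristic polynomial of some $Y_0\in\operatorname{Lie}T_w(k)$.

Such a $Y_0$ has distinct eigenvalues, so its centralizer is $T_w$. Any element of $\mathfrak g(k)$ with the same eigenvalues is conjugate to $Y_0$ over the algebraic closure of $k$, and hence over $k$ by Lang's theorem. Thus $\bar U$ consists of exactly $\nu(q)$ orbits, and (S) applies to each.

Put $c=q^{n^2+n}/\nu(q)$. Define $\dot\rho(g)=\rho(\bar g)$ for $g\in K$, and $\dot\rho(g)=0$ for $g\in G\setminus K$.

**Lemma 1.** *For every topologically unipotent $\gamma\in G$,*
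$$\dot\rho(\gamma)=c\int_U\psi(\operatorname{tr}(\gamma Y))\,dY.$$

*Proof.* Put $X=\frac12(\gamma-\gamma^{-1})\in\mathfrak g(E)$. By (1), $\operatorname{tr}(\gamma Y)=\operatorname{tr}(XY)$.

If $\gamma\in K$, then $\bar\gamma$ is unipotent. By (S), the integral equals $q^{-N}\nu(q)q^{n^2}\rho(\bar\gamma)=\rho(\bar\gamma)/c$.

Suppose $\gamma\notin K$. The matrix $A=\frac12(\gamma+\gamma^{-1})$ is topologically unipotent and satisfies $A^2=1+X^2$. Hence
$$\gamma=X+A=X+\lim_{j\to\infty}(1+X^2)^{(p^j+1)/2}.$$
Since $\gamma$ is not integral, neither is $X$. By (2), the character $Y\mapsto\psi(\operatorname{tr}(XY))$ is nontrivial on $\varpi\Lambda$. As $U$ is a union of cosets of $\varpi\Lambda$, the integral vanishes. ∎

**Lemma 2.** *The sets $xUx^{-1}$, for $x\in G/K$, are pairwise disjoint.*

*Proof.* Suppose $Yx=xY'$ with $Y,Y'\in U$ and $x\in G\setminus K$. Write $x=\varpi^{-j}x_0$ with $\|x_0\|=1$ and $j\ge1$. The image $V$ of $\bar x_0$ is a nonzero $\bar Y$-stable subspace of $k^r$. It is totally isotropic, because ${}^tx_0Jx_0=\varpi^{2j}J$.

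Extend scalars to the algebraic closure of $k$, and let $\lambda$ be an eigenvalue of $\bar Y$ on $V$. By the definition of type $w$, $-\lambda$ is Galois conjugate to $\lambda$. So $V$ contains the eigenlines of both $\lambda$ and $-\lambda$. The first is orthogonal to every eigenline other than the second, so by nondegeneracy the two pair nontrivially. This is a contradiction. ∎

**Lemma 3.** *Let $\gamma\in K^{rtu}$. Then $\Delta(\gamma)\neq0$. If $Y\in\mathfrak g(E)$ has integral eigenvalues and $\|Y\|>|\Delta(\gamma)|^{-3}$, then*
$$\int_K\psi\bigl(\operatorname{tr}(\gamma\,gYg^{-1})\bigr)\,dg=0.$$

*Proof.* The eigenvalues $t_1,\dots,t_r$ of $\gamma$ are distinct, because no root takes the value $1$ at $\gamma$ and no $t_i$ equals $-1$. So $\Delta(\gamma)\ne0$. The eigenvalues $a_i$ of $X=\frac12(\gamma-\gamma^{-1})\in\Lambda$ satisfy
$$a_i-a_j=(t_i-t_j)\cdot\tfrac12(1+t_i^{-1}t_j^{-1}),$$
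and the last factor is a unit. Hence $\delta:=\prod_{i<j}|a_i-a_j|$ equals $|\Delta(\gamma)|^{1/2}$. The hypothesis reads $\|Y\|>\delta^{-6}\ge1$.

*The commutator $[X,Y]$ is large.* Over a splitting field, let $h$ be a matrix whose $i$-th column is an eigenvector of $X$ for $a_i$, of norm $1$. The product of that column with the $i$-th row of $h^{-1}$ is the projector $\prod_{j\ne i}(X-a_j)/(a_i-a_j)$, whose norm is at most $\delta^{-1}$. So $\|h^{-1}\|\le\delta^{-1}$, and conjugation by $h^{\pm1}$ changes norms by a factor of at most $\delta^{-1}$.

In particular, $Y'=h^{-1}Yh$ has norm at least $\delta\|Y\|>1$. Divide $Y'$ by an entry of largest absolute value and reduce. The result is nonzero, and it is nilpotent because $Y'$ has integral eigenvalues. It is therefore not diagonal, so $|Y'_{ij}|=\|Y'\|$ for some $i\ne j$. The $(i,j)$ entry of $h^{-1}[X,Y]h$ is $(a_i-a_j)Y'_{ij}$. Therefore
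$$\|[X,Y]\|\ge\delta^2\|Y'\|\ge\delta^3\|Y\|>\|Y\|^{1/2}.\tag{3}$$

*The integrand oscillates.* Let $s\ge1$ be the least integer with $q^s>\|Y\|^{1/2}$. Then $\varpi^{2s}Y\in\varpi\Lambda$, and $\|[X,Y]\|\ge q^s$ by (3). Let $K_s=\{g\in K:g\equiv1\bmod\varpi^s\}$. For $g\in K_s$ we have $gYg^{-1}\equiv Y+[g-1,Y]\pmod\varpi$, so by (1)
$$\psi\bigl(\operatorname{tr}(\gamma\,gYg^{-1})\bigr)=\psi(\operatorname{tr}(XY))\,\eta(g),\qquad \eta(g)=\psi\bigl(\operatorname{tr}((g-1)[Y,X])\bigr).$$
Since $\varpi^{2s}[Y,X]\in\varpi\Lambda$, the function $\eta$ is a character of $K_s$.

This character is nontrivial. For $Z\in\varpi^s\Lambda$, the Cayley transform $(1+Z/2)(1-Z/2)^{-1}$ lies in $K_s$ and is congruent to $1+Z$ modulo $\varpi^{2s}$. By (2), the values $\operatorname{tr}(Z[Y,X])$ include all of $\mathcal O$.

So the integral over $K_s$ vanishes. The same argument applies, with the same $s$, to every $K$-conjugate of $Y$. Hence the integral over every coset $K_sg$ in $K$ vanishes. ∎

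**Proof of Theorem B.** Fix $m$. Put $B=\{Y\in\mathfrak g(E):\|Y\|\le q^m\}$, and let $\gamma$ range over the open set
$$H=\{\gamma\in K^{rtu}:3\operatorname{ord}\Delta(\gamma)\le m\}.$$
By the definition of compact induction, $\pi|_K$ is a direct sum of finite-dimensional representations $\pi_C$, indexed by the double cosets $C\in K\backslash G/K$. Put $\Omega_C=\bigcup_{x\in C}xUx^{-1}$. Conjugation preserves $dY$, so Lemmas 1 and 2 give
$$\operatorname{tr}\pi_C(\gamma)=\sum_{x\in C/K}\dot\rho(x^{-1}\gamma x)=c\int_{\Omega_C}\psi(\operatorname{tr}(\gamma Y))\,dY.$$
The set $\Omega_C\setminus B$ is compact and stable under conjugation by $K$, and its elements have integral eigenvalues. By Lemma 3 it contributes nothing. We may therefore replace $\Omega_C$ by $\Omega_C\cap B$.

By Lemma 2, the sets $\Omega_C\cap B$ partition $\Omega\cap B$, which has finite volume. For $f\in C_c^\infty(H)$, the operator $\pi(f)$ has finite rank and preserves each $\pi_C$. Thus
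$$\Theta(f)=\sum_C\operatorname{tr}\pi_C(f)=c\int_Hf(\gamma)\int_{\Omega\cap B}\psi(\operatorname{tr}(\gamma Y))\,dY\,d\gamma.$$
The inner integral is locally constant in $\gamma$, so on $H$
$$\theta(\gamma)=c\int_{\Omega\cap B}\psi(\operatorname{tr}(\gamma Y))\,dY.$$

This also holds with $\psi(z)$ replaced by $\psi(az)$, for any $a\in\mathcal O^\times$. The mean of $\psi(az)$ over $a\in\mathcal O^\times$ is
$$\frac{q\,\mathbf 1_{\varpi\mathcal O}(z)-\mathbf 1_{\mathcal O}(z)}{q-1}.$$
Averaging over $a$ and using $c\operatorname{vol}(I)=(q-1)^n/\nu(q)$ gives the theorem. ∎

## 4. Proof of Theorem A

**One $m$ works for almost all $E$.** Consider the formula
$$\exists\gamma\ \bigl(\alpha(\gamma)\wedge\operatorname{ord}\Delta(\gamma)\ge j\bigr).$$
By (Q), it defines only finitely many different subsets of $\mathbb Z$ as $E$ runs over almost all of $\mathcal K$. Each of these is bounded above, because $\Delta$ is continuous and nowhere zero on the compact set $\Gamma_E$. So we can fix $m\ge0$ with $3\operatorname{ord}\Delta\le m$ on $\Gamma_E$ for almost all $E$.

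**The number $\nu(q)$ is a polynomial in $q$.** Let $b_d$ be the number of monic even irreducible polynomials of degree $2d$ over $k$. Sorting the nonzero solutions of $y^{q^d}=-y$ by minimal polynomial gives
$$q^d-1=\sum_{e\mid d,\ d/e\text{ odd}}2e\,b_e.$$
By induction, $b_d$ is a polynomial in $q$ of degree $d$ with rational coefficients. If $d$ occurs $n_d$ times in $w$, then $\nu=\prod_d\binom{b_d}{n_d}$, which is a polynomial of degree $n$.

Hence $\nu(\mathbb L)$ is invertible in $\widehat{\mathcal M}$, by a geometric series in $\mathbb L^{-1}$. Since $\nu(q)\ne0$ for almost all $E$, the homomorphism $\operatorname{TrFrob}$ extends uniquely to $\mathcal M[\nu(\mathbb L)^{-1}]\subset\widehat{\mathcal M}$.

**The motive.** The set $U$ is defined by a formula independent of $E$, because having type $w$ is a first-order condition on the coefficients of a polynomial. For $j=0,1$, define $W_j\subset K\times\Lambda$ by the following formula in $(\gamma,Z)$:
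$$\alpha(\gamma)\ \wedge\ \operatorname{ord}\operatorname{tr}(\gamma Z)\ge m+j\ \wedge\ \exists x\in G\ \exists Y\in U\ \exists z\ \bigl(\operatorname{ord}z=m\wedge Zx=zxY\bigr).$$
As $U$ is stable under multiplication by $\mathcal O^\times$, the last clause says that $\varpi^{-m}Z\in\Omega$. Therefore
$$\int_{\Gamma_E}v_j(\gamma)\,d\gamma=q^{mN}\operatorname{vol}(W_j).$$
Apply (V) with $\mathcal X=\mathbf G\times\mathfrak g$, and set
$$M_{\alpha,w}=\frac{(\mathbb L-1)^{n-1}\,\mathbb L^{mN}}{\nu(\mathbb L)}\,\bigl(\mathbb L\,\mu(W_1)-\mu(W_0)\bigr)\in\widehat{\mathcal M}.$$
Integrating Theorem B over $\Gamma_E$ gives $\operatorname{vol}(I)\,\Theta(\Gamma_E)=\operatorname{TrFrob}_E(M_{\alpha,w})$ for almost all $E$. ∎

## 5. Complement: removing the denominator

This section is not needed for Theorem A. Gordon remarks that her motive lies in the smaller ring $\mathcal M$, and our method gives this too.

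The proof is unchanged if we define $U$ using only a nonempty definable subset of the polynomials of type $w$, provided the subset is stable under multiplying all roots by an element of $k^\times$. The number $\nu(q)$ is then the size of that subset. So it suffices to find such a subset for which $\nu(\mathbb L)$ is a unit of $\mathcal M$.

For a part $d$ of $w$, write $d=e_0e_1\cdots e_h$. Here $e_0$ is a power of $2$, and $e_1,\dots,e_h>1$ are powers of distinct odd primes $\ell_1,\dots,\ell_h$. In
$$\mathbb F_{q^{2d}}=\mathbb F_{q^{2e_0}}\otimes_k\mathbb F_{q^{e_1}}\otimes_k\cdots\otimes_k\mathbb F_{q^{e_h}},$$
consider the products $y=y_0y_1\cdots y_h$ in which $y_0$ has an even minimal polynomial of degree $2e_0$, and $y_i$ has degree $e_i$ for $i\ge1$.

Such a $y$ satisfies $y^{q^d}=-y$. It has degree $2d$, because a $k$-automorphism of prime order moves exactly one factor. The product determines its factors up to scalars in $k^\times$. So these elements have
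$$\frac{q^{e_0}-1}{2d}\prod_{i=1}^h\frac{q^{e_i}-q^{e_i/\ell_i}}{q-1}\tag{4}$$
distinct minimal polynomials.

For each distinct part $d$, choose such a $y$. As the $n_d$ factors of degree $2d$, take the minimal polynomials of $y,2y,\dots,2^{n_d-1}y$. Their constant terms form a geometric progression of ratio $4^d$. For large $p$ this ratio has order greater than $n_d$ in $k^\times$, so the factors are distinct and their product determines the first one.

The resulting set of polynomials of type $w$ is stable under scaling the roots. It is definable, since one can quantify over $\mathbb F_{q^{2d}}=k[t]/(f)$ using coefficients. Its size is the product of the numbers (4) over the distinct parts $d$, and this product becomes a unit of $\mathcal M$ when $q$ is replaced by $\mathbb L$. Hence $M_{\alpha,w}$ can be chosen in $\mathcal M$. ∎

## References

[CCGS] R. Cluckers, C. Cunningham, J. Gordon, L. Spice, *On the computability of some positive-depth supercuspidal characters near the identity*, Represent. Theory 15 (2011); arXiv:1001.5296.

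[CGH1] R. Cluckers, J. Gordon, I. Halupczok, *Local integrability results in harmonic analysis on reductive groups in large positive characteristic*, Ann. Sci. Éc. Norm. Supér. 47 (2014).

[CGH2] R. Cluckers, J. Gordon, I. Halupczok, *Motivic functions, integrability, and uniform in $p$ bounds for orbital integrals*, arXiv:1309.0594.

[CG] C. Cunningham, J. Gordon, *Motivic proof of a character formula for SL(2)*, Experiment. Math. 18 (2009); arXiv:math/0609260.

[CH] C. Cunningham, T. C. Hales, *Good orbital integrals*, Represent. Theory 8 (2004); arXiv:math/0311353.

[DR] S. DeBacker, M. Reeder, *Depth-zero supercuspidal L-packets and their stability*, Ann. of Math. 169 (2009).

[DL1] J. Denef, F. Loeser, *Definable sets, motives and $p$-adic integrals*, J. Amer. Math. Soc. 14 (2001), 429–469.

[DL2] J. Denef, F. Loeser, *On some rational generating series occurring in arithmetic geometry*, in Geometric Aspects of Dwork Theory, de Gruyter, 2004.

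[G] J. Gordon, *Motivic nature of character values of depth-zero representations*, Int. Math. Res. Not. (2004); arXiv:math/0403529.

[H] T. C. Hales, *Orbital integrals are motivic*, Proc. Amer. Math. Soc. 133 (2005).

[HC] Harish-Chandra, *Admissible Invariant Distributions on Reductive $p$-adic Groups*, notes by S. DeBacker and P. J. Sally, Jr., Univ. Lecture Ser. 16, AMS, 1999.

[K] D. Kazhdan, *Proof of Springer's hypothesis*, Israel J. Math. 28 (1977).

[KV1] D. Kazhdan, Y. Varshavsky, *Endoscopic decomposition of characters of certain cuspidal representations*, Electron. Res. Announc. Amer. Math. Soc. 10 (2004); arXiv:math/0309307.

[KV2] D. Kazhdan, Y. Varshavsky, *Endoscopic decomposition of certain depth zero representations*, in Studies in Lie Theory, Progr. Math. 243, Birkhäuser, 2006; arXiv:math/0408427.

[MP] A. Moy, G. Prasad, *Jacquet functors and unrefined minimal K-types*, Comment. Math. Helv. 71 (1996).

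[P] J. Pas, *Uniform $p$-adic cell decomposition and local zeta functions*, J. Reine Angew. Math. 399 (1989).
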